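# Irreducible light-matter entanglement and vacuum emission in cavity and circuit QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of an atom ultrastrongly coupled to a resonator contains virtual photons and light-matter entanglement, in amounts that depend on the gauge. A sudden switch-off of the coupling makes these quantities observable, but the outcome depends on how the switch-off is performed. Here we determine the part that no gauge transformation and no sudden switch-off can remove. It is fixed by the gauge-invariant joint distribution of the matter coordinates and the field amplitudes. We obtain the exact minima of the integer Rényi entropies and of the photon number, at any coupling strength and without truncating the atom. In the dipole approximation, we prove that this irreducible entanglement is strictly positive for every atom or molecule bound by Coulomb forces to fixed nuclei, and for any finite number of modes. In one dimension it vanishes if and only if the potential is harmonic. It starts at fourth order in the coupling and can be arbitrarily large in the deep-strong regime. It is exactly zero in the quantum Rabi model of cavity QED, whereas in the inductively coupled circuit with the same spectrum all the entanglement is irreducible.

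## I. Introduction

In the regime of ultrastrong coupling (USC), the light-matter interaction rate is a sizable fraction of the bare resonance frequencies [1, 2]. The ground state then differs appreciably from the product of the atomic ground state and the photon vacuum. Its excitations cannot leave the resonator unless the coupling is changed non-adiabatically [3].

The same regime has renewed interest in gauge invariance. A two-level truncation can destroy the equivalence between the Coulomb and dipole gauges [4, 5], which a generalized minimal coupling restores [6]. A second problem remains even without truncation. A gauge transformation acts jointly on the atom and the field, so it changes both the photon number and the entanglement of a state.

Settineri *et al.* [7] proposed an operational solution: switch the interaction off suddenly, and measure the decoupled subsystems. They ramped the minimal coupling of the quantum Rabi model to zero and showed that the final state is the same in every gauge. This defines a gauge-invariant entanglement for that protocol. Stokes and Nazir [8, 9] showed, however, that different physical arrangements correspond to ramps performed in different gauges, and that these release different states. The dependence on the gauge thus returns as a dependence on the protocol.

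Later work has followed the ground-state entanglement along parametrized families of gauges [10, 11], and has related it to current fluctuations in a fixed gauge [12]. Closest to our aim, Dutta and Kollar [13] minimized the photon number of truncated single-mode models over a one-parameter family of gauges. They proved that the minimum is positive for the Rabi and Dicke models. To our knowledge, it has remained open whether any entanglement survives in all gauges and for all sudden protocols.

In this article we answer this question. We show that a sudden switch-off can imprint an arbitrary phase on the wave function and can do nothing else. We then minimize over all phases. Our central result is that the minimum entanglement can vanish only if the matter potential is exactly quadratic along some direction. We also obtain the minimum photon number, which for the Rabi model lies strictly between zero and the value of Ref. [13].

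## II. Light-matter Hamiltonians

Let us consider any number of charges coupled to $M$ cavity modes in the dipole approximation. In the Coulomb gauge ($\hbar=1$),

$$
\hat H=\tfrac12|\hat p-Gy|^2+V(x)+\tfrac12|\hat\Pi|^2+\tfrac12|\Omega y|^2 . \tag{1}
$$

Here $x\in\mathbb R^d$ collects the mass-weighted particle coordinates, and $y_k=(\hat a_k+\hat a_k^\dagger)/\sqrt{2\omega_k}$ are the amplitudes of the transverse vector potential. Their conjugate momenta are $\hat p$ and $\hat\Pi$, and $\Omega=\mathrm{diag}(\omega_k)$ with $\omega_k>0$. The real $d\times M$ matrix $G\neq0$ contains the couplings.

We take $V$ to be smooth outside a closed set $\Sigma$ of zero $(d-1)$-dimensional Hausdorff measure. We also make the standard assumption that its negative part is in the Kato class and its positive part is locally so [15]. This covers Coulomb potentials and all smooth potentials bounded from below. We assume that $\hat H$ has a normalized ground state $\psi(x,y)$, with energy $E$ and finite $\langle|x|^2\rangle$.

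Adding a total derivative $d\chi(x,y)/dt$ to the Lagrangian transforms the state as $\psi\to e^{i\chi}\psi$. The choice $\chi=-\alpha\,x\cdot Gy$ gives the gauges of Ref. [5], with the dipole gauge at $\alpha=1$. We allow every real function $\chi$.

In the dipole gauge, and in the variables $(x,\Pi)$, the Hamiltonian is a Schrödinger operator without magnetic field. Its ground state is therefore nondegenerate [15]. Time reversal then gives, with a suitable global phase,

$$
\psi(x,-y)=\psi(x,y)^* . \tag{2}
$$

Spin and Fermi statistics are discussed at the end of Appendix B.

## III. Non-adiabatic switch-off

Let $X=(x,y)$, and let a control parameter $s(t)$ go from $0$ to $1$ in a time $T$. We describe a protocol by the Lagrangian

$$
L=\tfrac12\dot X\cdot\mu(s)\dot X+b(X,s)\cdot\dot X+\dot s\,c(X,s)-U(X,s), \tag{3}
$$

where the mass matrix $\mu$ is positive and $\mu,b,c,U$ do not depend on $T$. At $s=0$ it gives Eq. (1), with $b=(Gy,0)$. At $s=1$ it describes uncoupled subsystems, with $b=0$. The interpolation is arbitrary. The term $\dot s\,c$ accounts for forces proportional to the switching speed, such as induced electric fields or the Röntgen interaction of a moving atom [8].

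The corresponding Hamiltonian is

$$
\hat H(s)-\dot s\,c(X,s),\qquad \hat H(s)=\tfrac12(-i\nabla-b)\cdot\mu^{-1}(-i\nabla-b)+U. \tag{4}
$$

Only the term $\dot s\,c$ diverges as $T\to0$. To remove it, we define

$$
\chi_s(X)=\int_0^s c(X,s')\,ds',\qquad \chi\equiv\chi_1,
$$

and write the state as $e^{i\chi_s}\tilde\psi$. Then $\tilde\psi$ evolves under $\tilde H(s)=e^{-i\chi_s}\hat H(s)e^{i\chi_s}$, which does not contain $\dot s$.

We consider regular protocols. By this we mean that $\tilde H$ has a unitary propagator $\tilde U$ obeying $\partial_t\tilde U(T,t)\psi=i\tilde U(T,t)\tilde H\psi$, and that $\kappa=\sup_s\|(\tilde H(s)-E)\psi\|$ is finite. The derivative of $\tilde U(T,t)e^{-iEt}\psi$ then has norm at most $\kappa$. Integrating it, we find that the released state satisfies

$$
\big\|\psi_{\rm out}-e^{-iET}e^{i\chi}\psi\big\|\le\kappa T . \tag{5}
$$

This result is gauge invariant. Adding $d\Gamma(X,s)/dt$ to $L$, with $\Gamma(X,1)=0$, multiplies $\psi$ by $e^{i\Gamma(X,0)}$ and subtracts $\Gamma(X,0)$ from $\chi$.

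The protocol of Ref. [7] has $\chi=0$, and the ramps of Ref. [8] have $\chi=-\alpha\,x\cdot Gy$. Any other smooth phase is obtained by taking $c=\chi$. Hence *the states released by sudden protocols are the gauge transforms of the ground state*.

## IV. Irreducible light-matter entanglement

No phase affects the joint distribution of the particle positions and the magnetic-field amplitudes. We denote this distribution and its square root by

$$
\mathcal P(x,y)=|\psi(x,y)|^2,\qquad \psi_*=\sqrt{\mathcal P}.
$$

By Eq. (5), $\mathcal P$ can be sampled just after any sudden switch-off, without knowing $\chi$.

For a pure state with reduced density operator $\hat\varrho$, let $S$ be the von Neumann entropy, $S_n=(1-n)^{-1}\log_2\mathrm{Tr}\,\hat\varrho^{\,n}$ the Rényi entropies, and $\lambda_{\max}=2^{-S_\infty}$ the largest eigenvalue of $\hat\varrho$. Let $\Lambda\equiv\Lambda_1\ge\Lambda_2\ge\dots$ be the eigenvalues of the kernel $\int dy\sqrt{\mathcal P(x,y)\mathcal P(x',y)}$. Then

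$$
\min_\chi S_n[e^{i\chi}\psi]=S_n^*\equiv\frac{\log_2\sum_j\Lambda_j^n}{1-n}\quad(n=2,3,\dots),\qquad \max_\chi\lambda_{\max}[e^{i\chi}\psi]=\Lambda . \tag{6}
$$

The proof uses the separation of modulus and phase familiar from studies of the sign structure of many-body states [16]. The trace $\mathrm{Tr}\,\hat\varrho^{\,n}$ is an integral of a product of $2n$ wave-function values, so it cannot decrease when each is replaced by its modulus. The same holds for $\lambda_{\max}$, which is the largest squared overlap with a normalized product state. Equality holds for $\chi=-\arg\psi$. If this phase is not smooth, bounded smooth phases approximate $\psi_*$ in norm, so they give the same infimum.

We call $\mathcal E_*=1-\Lambda$ the *irreducible entanglement*. It is the minimum of the geometric measure $1-\lambda_{\max}$ [17]. It vanishes if and only if $\psi_*$ is a product, that is, if and only if $x$ and $y$ are statistically independent.

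The quantity $\sqrt{1-\lambda_{\max}}$ is the distance from the set of product vectors. Equation (5) and the triangle inequality therefore give a bound for finite switching times:

$$
\sqrt{1-\lambda_{\max}[\psi_{\rm out}]}\ \ge\ \sqrt{\mathcal E_*}-\kappa T . \tag{7}
$$

For the von Neumann entropy we obtain, for every $\chi$,

$$
S[e^{i\chi}\psi]\ \ge\ \max\{S_2^*,\,I(x{:}y)\}, \tag{8}
$$

where $I(x{:}y)$ is the classical mutual information of $\mathcal P$. The first bound follows from $S\ge S_2$. The second is Holevo's bound [18], applied to the field states prepared by measuring $x$.

For a two-level system, $x=\pm$ labels the eigenstates of the dipole or flux operator, and the argument of Sec. III applies to any Hamiltonian of the form $\hat H(s)-\dot s\,c$. All entropies are now decreasing functions of $\lambda_{\max}$, so the von Neumann minimum is also exact:

$$
\min_\chi S=-\Lambda\log_2\Lambda-(1-\Lambda)\log_2(1-\Lambda). \tag{9}
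$$

We have thus obtained *a measurable ground-state entanglement that depends neither on the gauge nor on the switching protocol*.

## V. Natural atoms

It is not evident that $\mathcal E_*$ is ever positive for Eq. (1). At fixed $y$, the vector potential is a pure gauge for the charges and does not change their distribution. Moreover, Eq. (2) makes every function of $x$ uncorrelated with every odd function of $y$.

Indeed, for a harmonic atom there is no correlation at all. With $d=M=1$, $G=q$ and $V=\nu^2x^2/2$, the ground state is

$$
\psi\propto\exp\Big[-\frac\beta2(\nu x^2+\omega y^2)+\frac{iq\nu}{\omega+\nu}\,xy\Big],\qquad \beta=\sqrt{1+\frac{q^2}{(\omega+\nu)^2}}, \tag{10}
$$

with $E=\beta(\omega+\nu)/2$. All its entanglement resides in the phase, which the Jaynes-Cummings gauge removes [5, 8].

Our central result, proved in Appendices A and B, is that this situation is exceptional.

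*Let $\psi$ be a normalizable eigenstate of Eq. (1) satisfying Eq. (2). If $\mathcal E_*=0$, there is a vector $v\neq0$ such that $(v\cdot\nabla)^2V$ is constant on a nonempty open set. For $d=1$ this set is the whole line.*

The statement has two consequences, valid for any finite number of modes and any nonzero coupling:

1. *For $d=1$, the ground state has $\mathcal E_*=0$ if and only if $V$ is harmonic.*
2. *For charges interacting through Coulomb forces with each other and with at least one fixed nucleus, $\mathcal E_*>0$.*

By Eq. (7), such an atom or molecule remains entangled with the field after every regular switch-off with $\kappa T<\sqrt{\mathcal E_*}$.

We now turn to the size of $\mathcal E_*$. Consider one mode and $G=q\mathbf e$, with $|\mathbf e|=1$. Let $\hat h$ be the bare atomic Hamiltonian, shifted so that its isolated ground state $\varphi_0>0$ has zero energy. Choose the origin so that $\langle\varphi_0|x|\varphi_0\rangle=0$, and define the function $\xi(x)$ by $\xi\varphi_0=\omega(\hat h+\omega)^{-1}(\mathbf e\cdot x)\varphi_0$. Under the integrability conditions stated in Appendix C,

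$$
\mathcal E_*=\frac{q^4}{8\omega^2}\,\big\|\hat Q\,(\hat h+2\omega)^{-1}|\nabla\xi|^2\varphi_0\big\|^2+o(q^4), \tag{11}
$$

where $\hat Q=1-|\varphi_0\rangle\langle\varphi_0|$. The geometric entanglement in the Coulomb and dipole gauges is of order $q^2$. This leading contribution is therefore entirely removable. What remains involves pairs of virtual photons, and it disappears for a harmonic atom because $\xi$ is then linear.

At large coupling, $\mathcal E_*$ need not be small. Equation (10) shows that an atom squeezes the field by an amount that depends on the curvature of its potential. If the charge is spread over wells of different curvature, the field variance reveals which well it occupies. Appendix D uses this mechanism to prove that *for every integer $n$, there are couplings and smooth one-dimensional potentials with $\Lambda$ arbitrarily close to $1/n$*. Every sudden protocol then releases an entropy of at least $-\log_2\Lambda\simeq\log_2n$.

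## VI. Vacuum emission

Let $\partial_k=\partial/\partial y_k$, and let $\partial_k\vartheta\equiv\mathrm{Im}(\partial_k\psi/\psi)$ be the phase gradient of $\psi$. Almost everywhere,

$$
|\partial_k(e^{i\chi}\psi)|^2=(\partial_k\psi_*)^2+\mathcal P\,(\partial_k\vartheta+\partial_k\chi)^2 .
$$

The mean number of photons in mode $k$ is therefore

$$
N_k[e^{i\chi}\psi]=N_k^*+\frac{\langle(\partial_k\vartheta+\partial_k\chi)^2\rangle}{2\omega_k},\qquad
N_k^*=\frac{\mathcal F_k}{8\omega_k}+\frac{\omega_k\langle y_k^2\rangle}{2}-\frac12 , \tag{12}
$$

where $\mathcal F_k=\int(\partial_k\mathcal P)^2/\mathcal P$ is a classical Fisher information.

Since $N_k^*=N_k[\psi_*]$, *the state that minimizes the entanglement also minimizes the photon number of every mode*. For one mode, smooth protocols approach this minimum even if $\psi$ has zeros. It suffices to approximate $-\partial_y\vartheta$ in $L^2(\mathcal P)$ by test functions and to integrate them over $y$. Because $N_k$ is lower semicontinuous, Eq. (5) also gives $\liminf_{T\to0}N_k[\psi_{\rm out}]\ge N_k^*$.

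The uncertainty relation for $\psi_*$ reads $\mathcal F_k\langle y_k^2\rangle\ge1$. It implies

$$
N_k^*\ \ge\ \frac{(1-\zeta_k)^2}{4\zeta_k},\qquad \zeta_k=2\omega_k\langle y_k^2\rangle , \tag{13}
$$

with equality for the state in Eq. (10).

Brorsen [14] has shown from sum rules that the vector potential of a coupled mode is squeezed in the ground state, so that $\zeta_k<1$. Appendix E gives a short derivation that also covers the Rabi model. Combining this fact with Eq. (13), we conclude that *every sudden switch-off releases a positive mean number of photons into every coupled mode, whatever the potential*. This extends the positivity result of Ref. [13] to untruncated matter, several modes and arbitrary gauge functions.

## VII. Quantum Rabi model and circuit QED

In the eigenbasis of $\hat\sigma_x$, the Coulomb-gauge Rabi Hamiltonian of Refs. [6, 7] acts, up to a constant, as

$$
(\hat{\mathcal H}_C\psi)_\pm=\tfrac12(-\partial_y^2+\omega^2y^2)\psi_\pm+\frac{\omega_0}{2}e^{\pm2i\gamma y}\psi_\mp . \tag{14}
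$$

Here $\omega_0>0$ is the qubit frequency, and $\gamma=\eta\sqrt{2\omega}$ with $\eta>0$ the normalized coupling.

This operator commutes with the map $\psi_\pm\to\psi_\mp^*$, so its nondegenerate ground state can be chosen with $\psi_-=\psi_+^*$. The components are real analytic, because they solve a linear differential system with analytic coefficients. We can thus write

$$
\psi_\pm(y)=m(y)\,e^{\pm i\theta(y)}, \tag{15}
$$

with real analytic $m$ and $\theta$, where $m$ may change sign. The smooth phase $\chi=-\hat\sigma_x\theta(y)$ turns this into a product state.

Hence *the Rabi model of cavity QED has $\mathcal E_*=0$ at every coupling*. The entropy computed in Ref. [7] is a valid prediction for the protocol considered there, but no part of it is common to all protocols. In view of Sec. V, the irreducible entanglement of a parity-symmetric atom is lost in the two-level approximation.

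The function $\theta$ is never linear. The imaginary part of the eigenvalue equation is

$$
(m^2\theta')'=\omega_0\,m^2\sin(2\gamma y-2\theta).
$$

If $\theta'$ were a nonzero constant, $m^2$ would be periodic or exponential, and hence not integrable. If $\theta'=0$, the equation forces $\gamma=0$.

Reference [13] minimizes the photon number over the gauge functions linear in the field, $\chi\propto\hat\sigma_xy$. Denoting that minimum by $N_{\rm lin}$, Eqs. (12) and (13) give

$$
N_{\rm lin}=N^*+\frac{\mathrm{Var}\,\theta'(y)}{2\omega}\ >\ N^*\ >\ 0 . \tag{16}
$$

The situation is the opposite for a fluxonium coupled to an $LC$ oscillator by a mutual inductance. The coordinates in Eq. (3) are now the two fluxes, $\mu$ is the capacitance matrix, and the coupling is part of $U$. The flux-gauge Hamiltonian is a Schrödinger operator without magnetic field, so its ground state is positive [15] and $\psi=\psi_*$. The same holds after the two-level projection, since the tunneling amplitude is a constant that can be taken negative.

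Therefore *the flux-gauge entanglement and photon number of the circuit Rabi model are irreducible*. In particular, no sudden protocol can reduce the entropy, approaching one bit, that was found at deep-strong coupling in Ref. [7]. The transformation to the charge gauge does not contradict this. It shifts the oscillator flux, whereas Eq. (5) shows that a sudden protocol leaves the distribution of the fluxes unchanged.

## VIII. Discussion

The entanglement released by a sudden switch-off has a part that is controlled by the protocol and a part that is fixed by the ground state. We have expressed the second part through one measurable probability distribution, and have shown that it is present in every atom bound by Coulomb forces. None of these conclusions requires a decision on which gauge describes a given experiment.

The results have the following limits. They concern pure states and finitely many lossless modes. The positivity theorem uses the dipole approximation, although Eqs. (5)–(9) and (12) do not. Impulsive controls that displace the coordinates themselves lie outside Eq. (3). The protocols that approach the bounds are in general nonlinear in the field, and we have not designed a device that implements them. Beyond two levels, we have bounded the minimum von Neumann entropy but have not determined it.

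## Appendix A: Analyticity in the field amplitudes

We first show that every eigenfunction of Eq. (1) decays as a Gaussian in $\Pi$, using Agmon's method [19]. At fixed $y$, the matter part of Eq. (1) is unitarily equivalent to the bare atomic Hamiltonian. Hence $\hat H\ge\frac12|\hat\Pi|^2+e_0$, where $e_0$ is the bottom of the atomic spectrum.

Let $F=\exp[\min(\epsilon|\Pi|^2,\ell)]$, which is bounded and Lipschitz. In the $\Pi$ representation $y=i\nabla_\Pi$, and the localization identity [20] gives

$$
\langle F\psi|(\hat H-E)|F\psi\rangle=\tfrac12\big\langle|G\nabla F|^2+|\Omega\nabla F|^2\big\rangle\le2\epsilon^2C\,\big\||\Pi|F\psi\big\|^2,
$$

with $C=\|G\|^2+\|\Omega\|^2$. Choosing $8\epsilon^2C=1$, we obtain

$$
\big\||\Pi|F\psi\big\|^2\le\tfrac12\Pi_0^2\|F\psi\|^2,\qquad \Pi_0^2=8(E-e_0).
$$

At least half the weight of $F\psi$ therefore lies in $|\Pi|\le\Pi_0$, so that $\|F\psi\|^2\le2e^{2\epsilon\Pi_0^2}$. Letting $\ell\to\infty$ shows that $e^{\epsilon|\hat\Pi|^2}\psi$ is normalizable.

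We now invert the Fourier transform and apply the Cauchy-Schwarz inequality. For almost every $x$, the function $\psi(x,\cdot)$ extends to an entire function on $\mathbb C^M$, with

$$
|\psi(x,z)|\le K(x)\,e^{|\mathrm{Im}\,z|^2/4\epsilon},\qquad K\in L^2(\mathbb R^d). \tag{A1}
$$

By analytic continuation, $\psi(x,z)$ satisfies the eigenvalue equation as a distribution for $x\notin\Sigma$, with $y\to z$ and $\nabla_y\to\nabla_{\mathrm{Re}\,z}$. It is also annihilated by $-\Delta_{\mathrm{Re}\,z}-\Delta_{\mathrm{Im}\,z}$. The sum of these two equations is elliptic in all variables and has smooth coefficients. Thus $\psi(x,z)$ is jointly smooth on $(\mathbb R^d\setminus\Sigma)\times\mathbb C^M$.

We will use two further standard facts. First, $\psi$ is bounded for real arguments, by the diamagnetic inequality and the $L^2\to L^\infty$ bound for Schrödinger semigroups [15]. Second, by Hadamard's factorization theorem [21], two nonzero entire functions of one variable, of order at most two and with the same zeros and multiplicities, have a ratio $e^{P}$ with $P$ a polynomial of degree at most two.

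## Appendix B: Potentials with no irreducible entanglement

Throughout this appendix we assume Eq. (2) and $\mathcal E_*=0$, so that $\mathcal P$ factorizes.

### 1. Form of the wave function

We reconstruct the phase of $\psi$ from its complex zeros, as in optical phase retrieval [22]. Choose $x_0\notin\Sigma$ such that $g=\psi(x_0,\cdot)$ is nonzero, square integrable and obeys Eq. (A1). Choose a real $y_0$ with $g(y_0)\ne0$, and set

$$
\rho(x)=|\psi(x,y_0)|^2/|g(y_0)|^2 .
$$

This function is bounded, and smooth outside $\Sigma$. The factorization reads $|\psi(x,y)|^2=\rho(x)|g(y)|^2$. Using Eq. (2), it continues analytically to

$$
\psi(x,z)\,\psi(x,-z)=\rho(x)\,g(z)\,g(-z). \tag{B1}
$$

Let $O$ be the connected component of $\{x\notin\Sigma:\rho(x)>0\}$ that contains $x_0$.

Restrict $z$ to a complex line through $y_0$. For $x\in O$, the zeros of $\psi(x,\cdot)$ on this line belong to the zero set of $g(z)g(-z)$, which is discrete and independent of $x$. The multiplicity at each such point is a contour integral over a small fixed circle. It is integer valued and continuous in $x$, and hence constant on $O$.

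By Hadamard's theorem, for almost every $x\in O$ the function $\log[\psi(x,z)/g(z)]$ has degree at most two on every such line. Its Taylor series at $y_0$ thus ends at second order. By smoothness, this holds for all $x\in O$.

Equation (B1) forces the even part of this polynomial to be constant, which removes the quadratic term. The factorization of $|\psi|^2$ forces the linear term to be imaginary for real $z$. We obtain

$$
\psi(x,y)=e^{-W(x)}\,g(y)\,e^{if(x)\cdot y},\qquad x\in O, \tag{B2}
$$

where $W$ and $f$ are real and smooth, $\rho=e^{-2W}$, and $f(x_0)=0$.

### 2. Constraints from the Schrödinger equation

Define $J_{jk}=\partial f_k/\partial x_j-G_{jk}$, and define the real functions $R(x)$ and $r(x)\in\mathbb R^M$ by

$$
R=V+\tfrac12\big(\Delta W-|\nabla W|^2\big)+\tfrac12|f|^2,\qquad y\cdot r=(Jy)\cdot\nabla W-\tfrac12\nabla\cdot(Jy). \tag{B3}
$$

Inserting Eq. (B2) into the eigenvalue equation gives

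$$
R+i\,y\cdot r+\tfrac12|Jy|^2-i\,\frac{f\cdot\nabla_y g}{g}=E+\frac{\Delta_y g}{2g}-\tfrac12|\Omega y|^2 .
$$

The right-hand side does not depend on $x$. Subtracting the same equation at $x_0$, we find

$$
i\,\frac{f(x)\cdot\nabla_y g}{g}=\Big[R+i\,y\cdot r+\tfrac12|Jy|^2\Big]_{x_0}^{x}. \tag{B4}
$$

Hence, for each $u$ in the linear span of $f(O)$, we have $u\cdot\nabla_y g=P_u\,g$. Here $P_u$ is a polynomial of degree at most two that depends linearly on $u$.

The quadratic part $P_u^{(2)}$ must vanish. To see this, integrate the last equation along $u$. For real $w$ and $\delta$, and complex $t$,

$$
\frac{g(y_0+tw+t\delta u)}{g(y_0+tw)}=\exp\Big[t\int_0^\delta P_u(y_0+tw+t\tau u)\,d\tau\Big].
$$

The numerator and denominator have order at most two in $t$. The coefficient of $t^3$ in the exponent, $\int_0^\delta P_u^{(2)}(w+\tau u)\,d\tau$, is therefore zero. Differentiating at $\delta=0$ gives $P^{(2)}_u(w)=0$ for all $w$.

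Comparing powers of $y$ in Eq. (B4) now yields two properties:

- (a) For each $y$, the length $|J(x)y|$ is constant on $O$. In particular, $\nabla f$ is bounded.
- (b) $R(x)$ and $r(x)$ are affine functions of $f(x)$.

### 3. The matrix $J$ is constant

Fix $y$ and let $v(x)=J(x)y$. This vector field is the gradient of $f\cdot y-x\cdot Gy$, so its Jacobian matrix $B(x)$ is symmetric. By (a), $Bv=\frac12\nabla|v|^2=0$. The integral curves of $v$ are therefore straight lines, $x_t=x+tv(x)$, as long as they stay in $O$.

Along these lines, Liouville's formula gives $\nabla\cdot v(x_t)=\frac{d}{dt}\log\det[1+tB(x)]$. The second relation in Eq. (B3) then integrates to

$$
\rho(x_t)\,\det[1+tB(x)]=\rho(x)\exp\Big[-2\int_0^t y\cdot r(x_\tau)\,d\tau\Big]. \tag{B5}
$$

By (a) and (b), the right-hand side stays bounded away from zero on bounded time intervals.

Suppose that the line first leaves $O$ at a finite time $t_*$, positive or negative. Since $\rho$ is bounded, Eq. (B5) gives $\det[1+t_*B(x)]\neq0$. Since the determinant is bounded, $\rho(x_t)$ does not tend to zero. The exit point must therefore lie in $\Sigma$.

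Near $(x,t_*)$, the map $(x,t)\mapsto(x+tv(x),t)$ is a diffeomorphism. The starting points of all such lines are thus covered by countably many Lipschitz images of subsets of $\Sigma\times\mathbb R$. This set has zero $d$-dimensional Hausdorff measure, so these starting points form a null set.

For almost every $x\in O$, the whole line consequently stays in $O$. Equation (B5) then shows that $\det[1+tB(x)]\ne0$ for all real $t$. A real symmetric matrix with this property is zero. By continuity, $B=0$ throughout $O$. Since $y$ was arbitrary, $J$ is constant, and $f$, $R$ and $r$ are affine in $x$.

### 4. Conclusion of the proof

Suppose that $J=0$. Then $r=0$, and $f=G^{\mathsf T}(x-x_0)$ does not vanish identically. Equation (B4) gives $u\cdot\nabla_y g=\text{const}\times g$ for some real $u\ne0$. This is impossible for a nonzero square-integrable function.

We can therefore choose $y$ such that the constant vector $v=Jy$ is nonzero. By Eq. (B3), $v\cdot\nabla W=y\cdot r$ is affine. Applying $(v\cdot\nabla)^2$ to the first relation in Eq. (B3), we obtain

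$$
(v\cdot\nabla)^2V=|\nabla(v\cdot\nabla W)|^2-|(v\cdot\nabla)f|^2=\text{const}\quad\text{on }O. \tag{B6}
$$

This proves the statement in Sec. V.

For $d=1$, the set $\Sigma$ is empty and $O$ contains a whole line, so $O=\mathbb R$ and $V$ is a polynomial of degree at most two. The Kato condition excludes polynomials unbounded from below. A constant potential has no bound state, because $\hat p$ is then conserved and the energy bands are parabolic. Hence $V$ is harmonic. Conversely, a harmonic $V$ gives a Gaussian ground state. Equation (2) makes its $xy$ terms purely imaginary, so $\mathcal P$ factorizes.

A Coulomb potential is real analytic on the connected set $\mathbb R^d\setminus\Sigma$, so Eq. (B6) would hold on all of this set. However, $v$ displaces at least one particle, and $(v\cdot\nabla)^2V$ is unbounded when that particle alone approaches a nucleus. Thus $\mathcal E_*>0$.

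Finally, consider electrons with spin. Complex conjugation combined with $y\to-y$ commutes with $\hat H$, with permutations, with the squared total spin and with its $z$ component. A state that is nondegenerate within its spin sector therefore obeys Eq. (2) componentwise. Each nonzero spin component is an eigenfunction of Eq. (1), to which the proof applies. If the spin labels are included in $x$, the lower bounds of Sec. IV remain valid, although they need not be attained. They are again strictly positive for Coulomb potentials.

## Appendix C: Weak-coupling limit

Let $u=\mathbf e\cdot x-\xi$ and $\partial=\mathbf e\cdot\nabla$. We assume that $u^2\varphi_0$ and $|\nabla\xi|^2\varphi_0$ are square integrable. Since $\hat h(\mathbf e\cdot x)\varphi_0=-\partial\varphi_0$, we have

$$
(\hat h+\omega)\,u\varphi_0=-\partial\varphi_0 . \tag{C1}
$$

Let $g_n(y)$ be the Fock states, and let $\psi_0=\varphi_0g_0$ be the ground state of the uncoupled Hamiltonian $\hat H_0$, with energy $E_0$. The perturbation $-qy\,\mathbf e\cdot\hat p+q^2y^2/2$ is relatively form bounded. Analytic perturbation theory [23] therefore gives $\psi=\psi_0+q\psi_1+q^2\psi_2+O(q^3)$ in norm, where

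$$
\psi_1=iyu\,\psi_0,\qquad(\hat H_0-E_0)\psi_2=y^2g_0\big[\partial(u\varphi_0)-\tfrac12\varphi_0\big]+E_2\psi_0 ,
$$

$E_2$ is the second-order energy shift, and $\psi_2$ is real.

Pointwise, $|\psi_0+q\psi_1+q^2\psi_2|$ differs from $\psi_0$ by at most $q^2(|\psi_2|+y^2u^2\psi_0/2)$. Dominated convergence then gives

$$
\psi_*=\psi_0+q^2w+o(q^2),\qquad w=\psi_2+\tfrac12y^2u^2\psi_0 . \tag{C2}
$$

Because $y^2g_0=(g_0+\sqrt2g_2)/2\omega$, the function $w$ has only zero-photon and two-photon components. The two-photon component $w_2(x)$ satisfies

$$
\sqrt2\,\omega\,(\hat h+2\omega)w_2=\partial(u\varphi_0)-\tfrac12\varphi_0+\tfrac12(\hat h+2\omega)u^2\varphi_0 .
$$

We now use $\hat h(u^2\varphi_0)=2u\,\hat h(u\varphi_0)-|\nabla u|^2\varphi_0$ together with Eq. (C1). The right-hand side becomes

$$
\big(\partial u-\tfrac12-\tfrac12|\nabla u|^2\big)\varphi_0=-\tfrac12|\nabla\xi|^2\varphi_0 .
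$$

To leading order, the distance of $\psi_*$ from the product vectors is the norm of its component with both subsystems excited. This equals $q^2\|\hat Qw_2\|$, and squaring it gives Eq. (11).

The state $e^{-iquy}\psi$ has the same expansion as in Eq. (C2). At this order, the minimum is therefore reached by a gauge function linear in the field.

## Appendix D: Large-coupling example

Take $d=M=1$. Fix $q$ and frequencies $\nu_1,\dots,\nu_n$, and let $\beta_j$ and $E_j$ be the corresponding parameters of Eq. (10). Place wells at $x_j=4j\ell$. Choose a smooth potential $V_\ell$ equal to $\frac12\nu_j^2(x-x_j)^2-E_j$ for $|x-x_j|\le\ell$. Wherever all $|x-x_j|\ge\ell/2$, require $V_\ell\ge c_0\ell^2$ for large $\ell$, with a fixed $c_0>0$.

Let $\Theta_j(x)\ge0$ be smooth functions with $\sum_j\Theta_j=1$ and $\Theta_j=1$ for $|x-x_j|\le\ell$. We consider

$$
V=V_\ell+\sum_j\delta_j\Theta_j,\qquad\sum_j\delta_j=0,\quad|\delta|\le\Delta_0/4,
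$$

where $\Delta_0>0$ is the smallest excitation gap of the $n$ harmonic problems.

Let $\psi_j$ be the state in Eq. (10) centered at $x_j$ and smoothly cut off within the $j$th well. These states have disjoint supports. As $\ell\to\infty$, they become eigenstates with energies $\delta_j$, up to errors that vanish uniformly in $\delta$.

The localization formula [20], with cutoffs varying on the scale $\ell$, bounds $\hat H$ from below by $3\Delta_0/4-O(\ell^{-2})$ plus an operator of rank $n$. The $\psi_j$ therefore span the low-energy subspace asymptotically. The ground-state energy $E(\delta)$ converges uniformly to $\min_j\delta_j$.

This limit is zero at $\delta=0$ and strictly negative on the boundary $|\delta|=\Delta_0/4$. For large $\ell$, the function $E(\delta)$ thus has an interior maximum. It is differentiable, since the ground state is isolated and nondegenerate. At the maximum, the Hellmann-Feynman theorem gives $\langle\Theta_j\rangle=1/n$ for all $j$. For this potential,

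$$
\psi_*=n^{-1/2}\sum_j|\psi_j|+o(1).
$$

Each $|\psi_j|$ is a product, and the atomic factors are orthogonal. The weights $\Lambda_j$ therefore tend to the eigenvalues of the overlap matrix of the field factors, divided by $n$:

$$
\frac1n\left(\frac{2\sqrt{\beta_j\beta_k}}{\beta_j+\beta_k}\right)^{1/2}. \tag{D1}
$$

By varying $\nu_j$, the parameter $\beta_j$ can take any value between $1$ and $\sqrt{1+q^2/\omega^2}$. For large $q/\omega$, all the ratios $\beta_{j+1}/\beta_j$ can thus be made arbitrarily large. The off-diagonal entries of Eq. (D1) then vanish, and $\Lambda\to1/n$.

## Appendix E: Squeezing of the vector potential

For completeness, we derive the inequality $\zeta_k<1$ of Ref. [14], dropping the mode index. Define $\hat D=\hat\Pi-(G^{\mathsf T}x)_k$ for Eq. (1), and $\hat D=\hat\Pi-\gamma\hat\sigma_x$ for Eq. (14). In both cases,

$$
[\hat H,y]=-i\hat\Pi,\qquad[\hat H,\hat D]=i\omega^2y,\qquad[y,\hat D]=i .
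$$

For the vector $Z=(\hat D-i\omega y)\psi$, these relations give

$$
(\hat H-E)Z=i\omega\sqrt{2\omega}\,\hat a\psi,\qquad\langle Z|(\hat H-E)|Z\rangle=\omega^2(1-\zeta).
$$

Since $\hat H-E\ge0$, we have $\zeta\le1$, with equality only if $\hat a\psi=0$. In that case $\psi=g_0(y)\psi'$, with $\psi'$ independent of $y$.

For Eq. (1), the coefficient of $y^2$ in the eigenvalue equation then gives $\sum_jG_{jk}^2=0$, so the mode is uncoupled. For Eq. (14), the products $e^{\pm2i\gamma y}\psi'_\mp$ would be independent of $y$, which requires $\gamma=0$. Hence $\zeta<1$ for every coupled mode.
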